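\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\Omega}
\newcommand{\oom}{\overline{\Omega}}
\newcommand{\lm}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ino}{\int_{\Omega}}
\newcommand{\prl}{{(\mathbf P)_{\lambda}}}
\newcommand{\pqm}{{(\mathbf Q)_{\mu}}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\title[Stable solutions by iteration]{Uniqueness and monotonicity for free boundary-type equations of plasma physics: a proof by iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bartolucci, Jevnikar, Wei and Wu proved that a superlinear Grad--Shafranov type problem has exactly one solution, with increasing energy and decreasing boundary value, as long as no solution has lost stability, and that this range extends beyond an explicit Sobolev threshold. We give a short proof of their whole theorem. Once the mass constraint is solved, the problem is a fixed point equation on a compact convex set, and stability means that the map contracts near its fixed points. Uniqueness then comes from connectedness, and monotonicity from a geometric series. The proof needs no spectral decomposition, no implicit function theorem and no continuation in the parameter.
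\end{abstract}

\maketitle

\section{Introduction}

\noindent Throughout, $\om\subset\R^N$, $N\ge2$, is a bounded $C^3$ domain with $|\om|=1$, and $1\le p<p_N$, where $p_2=+\infty$ and $p_N=\frac N{N-2}$ for $N\ge3$. Given $\lm\ge0$, we look for $\al\in\R$ and $\psi\in C^2(\oom)$ such that
\[
\begin{cases}
-\Delta\psi=[\al+\lm\psi]_+^p&\text{in }\om,\\[2pt]
\ino[\al+\lm\psi]_+^p=1,\\[2pt]
\psi=0&\text{on }\partial\om.
\end{cases}
\qquad\prl
\]
This Grad--Shafranov type model of a confined plasma was studied by Temam \cite{T} for $p=1$ and by Berestycki and Brezis \cite{BB} for general nonlinearities. It also gives information on the Gelfand problem
\[
-\Delta v=\mu(1+v)^p,\quad v>0\quad\text{in }\om,\qquad v=0\quad\text{on }\partial\om.\qquad\pqm
\]
Indeed, when $\al,\lm>0$ the function $v=\lm\psi/\al$ solves $\pqm$ with $\mu=\lm\al^{p-1}$. In \cite{BJWW} this is used to follow the continuum of Rabinowitz \cite{R} past the minimal solutions of \cite{CR}.

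\medskip

Put $f(z)=[z]_+^p$, and let $f'(z)=pz^{p-1}$ for $z>0$ and $f'(z)=0$ for $z\le0$. To a solution of $\prl$ we attach
\[
u=\al+\lm\psi,\qquad \rho=f(u),\qquad W=f'(u),\qquad E=\frac12\ino|\nabla\psi|^2=\frac12\ino\rho\psi,
\]
and we call $E$ its energy. A \emph{weight} is a bounded measurable function $V\ge0$ with $\ino V>0$. For a weight $V$ we write
\[
\av{\phi}_V=\frac{\ino V\phi}{\ino V},\qquad [\phi]_V=\phi-\av{\phi}_V.
\]

\noindent{\bf Definition.} {\it Given a solution of $\prl$, let $\sigma_1$ be the least $\sigma\in\R$ for which
\begin{equation}\label{eig}
-\Delta\phi-\lm W[\phi]_W=\frac{\sigma}{p}\,W[\phi]_W
\end{equation}
has a nontrivial solution $\phi\in H^1_0(\om)$. The solution is {\bf stable} if $\sigma_1>0$, and {\bf positive} if $\al>0$.}

\medskip

\noindent Three thresholds, all depending on $\om$ and $p$, enter the results:
\begin{align*}
\lm_*&=\sup\{\delta>0:\text{ all solutions of }\prl\text{ with }0\le\lm<\delta\text{ are stable}\},\\
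\lm_+&=\sup\{\delta>0:\text{ all solutions of }\prl\text{ with }0\le\lm<\delta\text{ are positive}\},\\
\lm_0&=\frac{\Lambda}{p},\qquad\text{where}\quad
\Lambda=\Lambda(\om,2p)=\inf_{\phi\in H_0^1(\om)\setminus\{0\}}\frac{\ino|\nabla\phi|^2}{\left(\ino|\phi|^{2p}\right)^{1/p}}.
\end{align*}
Positive solutions were understood first.

\medskip

\noindent{\bf Theorem A} (\cite{BJ}). {\it If $0\le\lm<\lm_0$, exactly one solution of $\prl$ is positive. It depends analytically on $\lm$, with $\al$ decreasing and $E$ increasing.}

\medskip

\noindent Uniqueness among all solutions was then obtained in \cite{BJW}, in an explicit range for $N=2$ and for small $\lm$ in higher dimension. The general case is the main result of Bartolucci, Jevnikar, Wei and Wu \cite[Theorem 1.1]{BJWW}. Our aim is to give a short proof of it, which uses none of the results just recalled.

\begin{thm}\label{thm1}
Let $N\ge2$ and $p\in[1,p_N)$.
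\begin{itemize}
\item[(i)] $\lm_*>\lm_0$.
\item[(ii)] $\lm_+\ge p\lm_0$, and $\lm_+=\lm_0$ if $p=1$. In particular $\lm_+\ge\lm_0$, with equality exactly when $p=1$.
\item[(iii)] For each $\lm\in[0,\lm_*)$ problem $\prl$ has exactly one solution $(\al_\lm,\psi_\lm)$. These solutions form a $C^1$ curve, $\al_0=1$, $2E_0$ is the torsional rigidity of $\om$, and
\[
\frac{d\al_\lm}{d\lm}<0,\qquad\frac{dE_\lm}{d\lm}>0\qquad\text{on }[0,\lm_*).
\]
\end{itemize}
\end{thm}

\noindent The curve is $C^1$ with values in $\R\times W^{2,t}(\om)$ for every $t<\infty$. For $p>1$ it is also $C^1$ with values in $\R\times C^{2,r}(\oom)$ whenever $0<r<\min\{1,p-1\}$, and any $r\in(0,1)$ is allowed where $\al_\lm>0$. The exponent $r$ is left unspecified in \cite{BJWW}; Remark \ref{rem:r} explains why some restriction is needed. The factor $p$ in (ii) is a small gain over \cite{BJWW}.

\medskip

The proof in \cite{BJWW} builds a spectral decomposition for the nonlocal problem \eqref{eig}, whose weight may vanish on an open set. It then inverts the linearized operator in H\"older spaces, applies the implicit function theorem, continues every solution back to $\lm=0$, and finds the sign of $dE_\lm/d\lm$ by an eigenfunction expansion. The extension to general operators and nonlinearities in \cite{BGJWW} follows the same plan.

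We work instead at a fixed $\lm$. Solving the constraint for $\al$ turns $\prl$ into an equation $\psi=T(\lm\psi)$. The main tool is the exact formula
\[
T(w)-T(\tilde w)=K_V(w-\tilde w),
\]
where $K_V$ is a nonnegative symmetric operator on $H_0^1(\om)$ associated with a secant weight $V$. For $\lm\le\lm_0$ the formula shows that $\psi\mapsto T(\lm\psi)$ is a contraction. For $\lm<\lm_*$ it shows that every fixed point attracts a neighborhood. Since every orbit reaches such a neighborhood, a connected set is partitioned into open basins, and there can be only one. Applied to two values of $\lm$, the same formula gives $d\psi_\lm/d\lm$ as a geometric series, each term of which contributes nonnegatively to $dE_\lm/d\lm$.

Several ingredients are borrowed. The operator $K_W$, its estimate by H\"older's inequality, and the exclusion of equality by the sign of an extremal come from \cite{BJ,BJWW}. Identity \eqref{alpha} is \cite[Proposition 4.3]{BJWW}, and is proved again here. Comparing two solutions through a secant weight is a classical device for Lipschitz nonlinearities, cf.\ \cite{T,BB}. The functional $J$ in Section \ref{sec4} is the free energy of \cite{BB}, and iterations along which an energy is monotone are well known in plasma and vortex problems, cf.\ \cite{BB,ET}. The argument with basins is standard in dynamics. Our contribution is to observe that these elementary tools suffice for the whole theorem.

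\medskip

For completeness we also deduce the consequence for $\pqm$ drawn in \cite[Theorem 1.2]{BJWW}. The results of that paper which are specific to balls are not discussed here.

\begin{thm}\label{thm2}
Let $p\in(1,p_N)$. On $[0,\min\{\lm_*,\lm_+\})$ the quantities $\al_\lm$, $\psi_\lm$, $E_\lm$, $\mu_\lm=\lm\al_\lm^{p-1}$ and $v_\lm=\lm\psi_\lm/\al_\lm$ are real analytic in $\lm$. For $\lm>0$ in this interval, $v_\lm$ solves $\pqm$ with $\mu=\mu_\lm$, and
\[
E_\lm=\frac12\Big(\frac{\al_\lm}{\lm}\Big)^2\mu_\lm\ino(1+v_\lm)^pv_\lm.
\]
If $\lm_+<\lm_*$, then $\al_\lm\searrow0$, $\mu_\lm\searrow0$ and $\|v_\lm\|_\infty\to+\infty$ as $\lm\nearrow\lm_+$.
\end{thm}

\section{Preliminary estimates for the fixed point map}\label{sec2}

Let $H=H_0^1(\om)$, with scalar product $(\phi,\xi)=\ino\nabla\phi\cdot\nabla\xi$ and norm $\|\cdot\|$, and let $\|\cdot\|_t$ be the norm of $L^t(\om)$. Let $q\in(1,\infty]$ be the exponent conjugate to $p$. Since $p<p_N$, we have $q>N/2$, and $H$ embeds compactly in $L^{2p}(\om)$. The inverse $G$ of the Dirichlet Laplacian satisfies $(Gg,\phi)=\ino g\phi$. It preserves positivity, and it is bounded from $L^t$ to $W^{2,t}$ for $1<t<\infty$ and from $C^{0,r}$ to $C^{2,r}$ for $0<r<1$, see \cite{GT}.

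For $w\in C(\oom)$ the function $a\mapsto\ino f(a+w)$ rises continuously from $0$ to $+\infty$, and is strictly increasing where it is positive. So it equals $1$ at a single point $a(w)$. The map $w\mapsto a(w)$ reverses order, $a(0)=1$, and $a(w+c)=a(w)-c$ for constants $c$. Hence $|a(w)-a(\tilde w)|\le\|w-\tilde w\|_\infty$. Set
\[
U(w)=a(w)+w,\qquad T(w)=Gf(U(w)),\qquad T_\lm\phi=T(\lm\phi).
\]
Then $T:C(\oom)\to C^1(\oom)$ is continuous. A fixed point of $T_\lm$ has Lipschitz Laplacian, so it belongs to $C^{2,r}(\oom)$ for all $r<1$. The solutions of $\prl$ are therefore exactly the pairs $(a(\lm\psi),\psi)$ with $\psi=T_\lm\psi$.

\begin{lemma}\label{lem:X}
For every $\bar\lm>0$ there is $M\ge1$ such that, for all $\lm\in[0,\bar\lm]$, the set
\[
X=\Big\{G\rho:\ 0\le\rho\le M,\ \ino\rho=1\Big\}
\]
is mapped into itself by $T_\lm$ and contains all the fixed points of $T_\lm$. This set is nonempty, convex, and compact in $C^1(\oom)$.
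\end{lemma}

\begin{proof}
Pick $t\in(N/2,q)$ and put $\theta=1-1/t$, so that $p\theta<1$. If $\rho\ge0$ is bounded and $\ino\rho=1$, then $0\le G\rho\le C\|\rho\|_t\le C\|\rho\|_\infty^\theta$. In particular $a(\lm G\rho)\le a(0)=1$, and so
\[
f(U(\lm G\rho))\le\big(1+\bar\lm C\|\rho\|_\infty^\theta\big)^p.
\]
Choose $M\ge1$ such that $(1+\bar\lm Cm^\theta)^p<m$ for all $m\ge M$. Then $T_\lm X\subset X$. At a fixed point the left side above is $\rho$ itself, which forces $\|\rho\|_\infty<M$. Finally, for $N<s<\infty$ the densities defining $X$ form a nonempty convex weakly compact subset of $L^s(\om)$, and $G:L^s(\om)\to C^1(\oom)$ is compact.
\end{proof}

\noindent By compactness, the norms of $H$, $C(\oom)$ and $C^1(\oom)$ induce the same topology on $X$.

\section{Secant form of the linearized problem}\label{sec3}

For a weight $V$ define $K_V:H\to H$ by $K_V\phi=G(V[\phi]_V)$. Since
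\begin{equation}\label{form}
(K_V\phi,\xi)=\ino V[\phi]_V[\xi]_V=\ino V\phi\xi-\frac{\ino V\phi\,\ino V\xi}{\ino V},
\end{equation}
this compact operator is symmetric and nonnegative. Equation \eqref{eig} reads $\phi=(\lm+\sigma/p)K_W\phi$, and the largest eigenvalue of $K_W\ne0$ is its norm. Thus $\sigma_1=p(\|K_W\|^{-1}-\lm)$, and
\begin{equation}\label{stab}
\text{a solution of $\prl$ is stable if and only if }\ \lm\|K_W\|<1.
\end{equation}

When $p=1$ the function $f$ has a corner. In that case only, we use the classical unique continuation theorem (\cite{A} together with \cite{dFG}): \emph{if $u\in C^2(\om)$, $u\not\equiv0$ and $|\Delta u|\le C|u|$ in $\om$, then $\{u=0\}$ has measure zero.}

\begin{lemma}\label{lem:sec}
For $w,\tilde w\in H\cap C(\oom)$ let
\[
V=V(w,\tilde w)=\int_0^1f'\big(sU(w)+(1-s)U(\tilde w)\big)\,ds.
\]
Then $V$ is a weight, $\|V\|_q\le p$, and
\begin{equation}\label{sec}
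T(w)-T(\tilde w)=K_V(w-\tilde w),\qquad a(w)-a(\tilde w)=-\av{w-\tilde w}_V.
\end{equation}
If $(\al,\psi)$ solves $\prl$, then $V(\lm\psi,\lm\psi)=W$. If moreover $w,\tilde w\to\lm\psi$ uniformly, then $V\to W$ boundedly and almost everywhere, and $\|K_V-K_W\|\to0$.
\end{lemma}

\begin{proof}
The function $V\ge0$ is bounded, and is positive on the nonempty open set $\{U(w)>0\}$. The positive parts of $U(w)$ and $U(\tilde w)$ have $L^p$ norm $1$, so any convex combination $z$ of $U(w)$ and $U(\tilde w)$ has $\|[z]_+\|_p\le1$. This gives $\|f'(z)\|_q\le p$, and hence $\|V\|_q\le p$. Next,
\[
f(U(w))-f(U(\tilde w))=V\big(a(w)-a(\tilde w)+w-\tilde w\big).
\]
The left side has integral zero, which is the second formula in \eqref{sec}. The right side is then $V[w-\tilde w]_V$, and applying $G$ gives the first.

Since $U(\lm\psi)=u$, we have $V(\lm\psi,\lm\psi)=W$. If $w,\tilde w\to\lm\psi$ uniformly, then $U(w),U(\tilde w)\to u$ uniformly. So $V$ stays bounded, and $V(x)\to W(x)$ whenever $f'$ is continuous at $u(x)$. For $p>1$ this is every $x$. For $p=1$ it is almost every $x$, because $|\Delta u|\le\lm|u|$ and $u\not\equiv0$. Therefore $V\to W$ in $L^N(\om)$. As $H\subset L^{2N/(N-1)}(\om)$, the last expression in \eqref{form} converges uniformly for $\|\phi\|,\|\xi\|\le1$.
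\end{proof}

\begin{lemma}\label{lem:norm}
There is $\kappa\in(0,1/\Lambda)$ such that $\|K_V\|\le p\kappa$ for every weight $V$ with $\|V\|_q\le p$.
\end{lemma}

\begin{proof}
By \eqref{form} and H\"older's inequality,
\[
(K_V\phi,\phi)=\min_{c\in\R}\ino V(\phi-c)^2\le p\,\min_{c\in\R}\|\phi-c\|_{2p}^2.
\]
So we can take $\kappa=\max_{\|\phi\|\le1}\min_c\|\phi-c\|_{2p}^2$, where the maximum is attained because $H\subset L^{2p}(\om)$ compactly. The choice $c=0$ shows that $\kappa\le1/\Lambda$. If equality held, a maximizer $\phi$ would be an extremal for $\Lambda$ for which $c=0$ is optimal, that is, $\ino|\phi|^{2p-2}\phi=0$. But an extremal has one sign. Indeed $|\phi|$ is an extremal too, and adding and subtracting the two Euler--Lagrange equations shows that $[\phi]_+$ and $[-\phi]_+$ are superharmonic. Each is thus either zero or positive almost everywhere, so one of them is zero.
\end{proof}

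\begin{rmk}
The two lemmas give $\|T_\lm\phi-T_\lm\tilde\phi\|\le\lm p\kappa\|\phi-\tilde\phi\|$, and $\lm_0p\kappa<1$. So existence and uniqueness for $\lm\le\lm_0$, the question left open by Theorem A, already follow from the contraction principle on $X$.
\end{rmk}

\section{Uniqueness and monotonicity of stable solutions}\label{sec4}

We begin with uniqueness, for which stability is needed only at the given value of $\lm$.

\begin{prop}\label{pr:uniq}
Let $\lm\ge0$ and suppose that every solution of $\prl$ is stable. Then $\prl$ has exactly one solution.
\end{prop}

\begin{proof}
The map $T_0$ is constant, so assume $\lm>0$, and take $X$ from Lemma \ref{lem:X} with $\bar\lm=\lm$.

\emph{Every orbit in $X$ accumulates at a fixed point.} For $\phi=G\rho\in X$ let
\[
J(\phi)=\frac p{p+1}\ino\rho^{1+\frac1p}-\frac\lm2\|\phi\|^2.
\]
Put $z=U(\lm\phi)$, $\tilde\rho=f(z)$ and $\tilde\phi=G\tilde\rho=T_\lm\phi$. By convexity, and because $\tilde\rho=0\le\rho$ where $z<0$,
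\[
\frac p{p+1}\big(\rho^{1+\frac1p}-\tilde\rho^{1+\frac1p}\big)\ge[z]_+(\rho-\tilde\rho)\ge z(\rho-\tilde\rho).
\]
Both densities have mass $1$, so the right side has integral $\lm(\phi,\phi-\tilde\phi)$. Hence
\[
J(\phi)-J(T_\lm\phi)\ge\frac\lm2\|\phi-T_\lm\phi\|^2.
\]
Since $J$ is bounded on $X$, any orbit $\phi_n=T_\lm^n\phi$ satisfies $\|\phi_n-T_\lm\phi_n\|\to0$. By compactness a subsequence converges to a fixed point.

\emph{Every fixed point $\psi$ attracts a neighborhood.} By \eqref{stab} we can fix $k$ with $\lm\|K_W\|<k<1$. By Lemma \ref{lem:sec} there is an open ball $B_\psi$ of $(X,\|\cdot\|)$, centered at $\psi$, in which
\[
\|T_\lm\phi-\psi\|=\lm\|K_{V(\lm\phi,\lm\psi)}(\phi-\psi)\|\le k\|\phi-\psi\|.
\]
So an orbit which enters $B_\psi$ converges to $\psi$.

The sets $\bigcup_{n\ge0}\{\phi\in X:T_\lm^n\phi\in B_\psi\}$, one for each fixed point $\psi$, are nonempty and open in $X$. They cover $X$ by the first step and are pairwise disjoint by the second. As $X$ is nonempty and connected, there is exactly one of them.
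\end{proof}

For $\lm\in[0,\lm_*)$ we can now speak of the solution $(\al_\lm,\psi_\lm)$. We denote derivatives in $\lm$ by a dot, and drop the index $\lm$ when it is fixed.

\begin{prop}\label{pr:C1}
The curve $\lm\mapsto(\al_\lm,\psi_\lm)$ is $C^1$ on $[0,\lm_*)$, in the topologies listed after Theorem \ref{thm1}, and
\begin{equation}\label{der}
\dot\psi=K_W(\psi+\lm\dot\psi)=\sum_{n\ge0}\lm^nK_W^{n+1}\psi,\qquad\dot\al=-\av{\psi+\lm\dot\psi}_W.
\end{equation}
\end{prop}

\begin{proof}
Let $\bar\lm<\lm_*$ and take $X$ from Lemma \ref{lem:X}. On $[0,\bar\lm]$ the map $\lm\mapsto\psi_\lm\in X$ has a closed graph, so it is continuous. Fix $\lm$, and for $\nu\ne\lm$ put $\eta_\nu=(\psi_\nu-\psi_\lm)/(\nu-\lm)$ and $V=V(\nu\psi_\nu,\lm\psi_\lm)$. Dividing \eqref{sec} by $\nu-\lm$ gives
\[
\eta_\nu=K_V(\psi_\nu+\lm\eta_\nu),\qquad\frac{\al_\nu-\al_\lm}{\nu-\lm}=-\av{\psi_\nu+\lm\eta_\nu}_V.
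\]
As $\nu\to\lm$ we have $K_V\to K_W$ in norm, and $\lm\|K_W\|<1$. Therefore
\[
\eta_\nu=(I-\lm K_V)^{-1}K_V\psi_\nu\ \longrightarrow\ (I-\lm K_W)^{-1}K_W\psi_\lm\quad\text{in }H,
\]
and \eqref{der} follows. By Lemma \ref{lem:sec} with $w=\tilde w$, these derivatives are continuous in $\lm$. So the curve is $C^1$ in $\R\times H$.

The stronger topologies require only linear elliptic regularity. Let $y_\nu$ stand for either $\eta_\nu$ or $\dot\psi_\nu$. In both cases, as $\nu\to\lm$,
\[
y_\nu=G\big(V_\nu[\psi_\nu+\ell_\nu y_\nu]_{V_\nu}\big),\qquad y_\nu\to\dot\psi_\lm\ \text{ in }H,
\]
where $\ell_\nu\to\lm$ and $V_\nu\to W$ boundedly and almost everywhere. Hence convergence of $y_\nu$ in $L^t$ implies convergence in $W^{2,t}$. Starting from $t=2$, finitely many Sobolev embeddings give convergence in $W^{2,t}$ for all $t<\infty$, and so in $C^1(\oom)$. If $p>1$, then $f'$ is locally H\"older continuous with exponent $\beta=\min\{1,p-1\}$. So $V_\nu$ is bounded in $C^{0,\beta}(\oom)$ and converges in $C^{0,r}(\oom)$ for $r<\beta$, and Schauder's estimate gives convergence of $y_\nu$ in $C^{2,r}(\oom)$. If $\al_\lm>0$, the argument of $f'$ stays away from $0$ and we may take $\beta=1$.
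\end{proof}

\begin{prop}\label{pr:mon}
On $[0,\lm_*)$ we have $\dot E>0$ and
\begin{equation}\label{alpha}
\dot\al=-2E-\Big(1-\frac1p\Big)\lm\dot E<0.
\end{equation}
\end{prop}

\begin{proof}
All powers of $K_W$ are nonnegative operators, so \eqref{der} gives
\[
\dot E=(\psi,\dot\psi)=\sum_{n\ge0}\lm^n(\psi,K_W^{n+1}\psi)\ge(\psi,K_W\psi)=\ino W[\psi]_W^2.
\]
The last integral is positive: on the nonempty open set $\{W>0\}=\{u>0\}$ we have $-\Delta\psi>0$, so $\psi$ is not constant there.

By \eqref{der} again, $\dot u=\dot\al+\psi+\lm\dot\psi=[\psi+\lm\dot\psi]_W$. Thus $-\Delta\dot\psi=W\dot u$ and $\ino W\dot u=0$. Since $Wu=p\rho$,
\[
\lm\dot E=\ino W\dot u\,\lm\psi=\ino W\dot u\,u=p\ino\rho\,\dot u=p\big(\dot\al+2E+\lm\dot E\big),
\]
which is \eqref{alpha}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
(i) Any solution has $\|W\|_q\le p$, so $\|K_W\|\le p\kappa$ by Lemma \ref{lem:norm}. By \eqref{stab}, $\lm_*\ge1/(p\kappa)>\lm_0$.

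(ii) Consider a solution with $\al\le0$. Then $h=[u]_+$ belongs to $H$ and $\|h\|_p=1$. Testing the equation with $\lm h$ and using H\"older's inequality, we get
\[
\Lambda\|h\|_{2p}^2\le\|h\|^2=\lm\ino h^{p+1}\le\lm\|h\|_p^{p-1}\|h\|_{2p}^2=\lm\|h\|_{2p}^2.
\]
So $\lm\ge\Lambda$, which proves $\lm_+\ge\Lambda=p\lm_0$. If $p=1$, then $\lm_0=\Lambda$ is the first Dirichlet eigenvalue of $-\Delta$. Its positive eigenfunction $\psi$, normalized by $\lm_0\ino\psi=1$, solves $(\mathbf P)_{\lm_0}$ with $\al=0$. Hence $\lm_+=\lm_0$.

(iii) At $\lm=0$ we have $\al_0=a(0)=1$ and $\psi_0=G1$, so $2E_0=\ino G1$ is the torsional rigidity. The other assertions are Propositions \ref{pr:uniq}, \ref{pr:C1} and \ref{pr:mon}.
\end{proof}

\begin{rmk}\label{rem:r}
Suppose that $1<p<2$ and that $\al_\lm=0$ for some $\lm<\lm_*$. By Hopf's lemma $W$ is comparable to $\operatorname{dist}(\cdot,\partial\om)^{p-1}$, while $\dot u=\dot\al\ne0$ on $\partial\om$. Since $-\Delta\dot\psi=W\dot u$, we have $\dot\psi\notin C^{2,r}(\oom)$ for $r>p-1$. So the bound $p-1$ on the H\"older exponent cannot be raised.
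\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $C_0^{2,r}(\oom)$ consist of the functions in $C^{2,r}(\oom)$ vanishing on $\partial\om$. With $u=\al+\lm\psi$, the map $(\lm,\al,\psi)\mapsto(\ino u^p-1,\ \psi-Gu^p)$ is real analytic on the open subset of $\R^2\times C_0^{2,r}(\oom)$ where $\min u>0$. Its differential in $(\al,\psi)$ is a compact perturbation of the identity. At a stable solution, an element $(s,\phi)$ of the kernel satisfies $s=-\lm\av\phi_W$ and $\phi=\lm K_W\phi$, so it vanishes by \eqref{stab}. Analyticity now follows from the analytic implicit function theorem \cite[Theorem 4.5.4]{BT}. The equation for $v_\lm$ and the formula for $E_\lm$ follow by substitution.

Let $\lm_+<\lm_*$. The curve is continuous and contains every solution with $\lm<\lm_*$, so the definition of $\lm_+$ forces $\al_{\lm_+}=0$. As $\lm\nearrow\lm_+$ we get $\al_\lm\searrow0$ and $\mu_\lm\to0$. Since $\psi_{\lm_+}\not\equiv0$, also $\|v_\lm\|_\infty\to+\infty$. Finally $\dot\al\le-2E_0$ by Proposition \ref{pr:mon}, so $\dot\mu=\al^{p-2}(\al+(p-1)\lm\dot\al)$ is negative for $\lm<\lm_+$ close to $\lm_+$.
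\end{proof}

\end{document}
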